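\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\mc}{\mathcal}
\newcommand{\Gn}{\Gamma_0^{(2)}(N)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Dimensions of Siegel cusp forms of arbitrary level]{The dimension of the space of Siegel cusp forms of degree two on $\Gamma_0(N)$: arbitrary level}
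\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula for the dimension of the space of Siegel cusp forms of degree $2$ and weight $\det^k\otimes\Sym^j$ on $\Gn$, for every $N\ge1$, $k\ge4$ and $j\ge0$. The level enters only through elementary Euler products, which we determine at all primes, including $2$ and $3$.

The proof has two parts. First we group the holomorphic Lefschetz numbers on the Igusa compactification by boundary strata, and reduce the resulting Dedekind sums to orbit counts on the Lagrangian Grassmannian modulo $N$. Then we carry out these counts modulo every prime power.
\end{abstract}
\maketitle

\section{Introduction}
The objective of this paper is to compute the dimension of $S_{k,j}(N)$, the space of Siegel cusp forms of degree $2$ and weight $\det^k\otimes\Sym^j$ for the group
\[
\Gn=\left\{\smat ABCD\in \mathrm{Sp}_2(\z): C\equiv0 \bmod N\right\}.
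\]
In degree $1$ the answer is classical. It is a linear combination of the index of $\Gamma_0(N)$, the numbers of its elliptic points and the number of its cusps, and each of these is a multiplicative function of $N$. We show that a formula of the same kind holds in degree $2$, with no restriction on $N$. Since $-1\in\Gn$, the space is zero for odd $j$.

\textit{Throughout this paper $j\ge0$ is even and $k\ge4$.}

\subsection{Some background on dimension formulas in degree 2}
For $j=0$, the levels $1$, $2$ and $4$ are accessible from Igusa's description \cite{Ig64} of the modular forms on the principal congruence subgroup of level $2$; see \cite{Ts03}, \cite{RSY}. Hashimoto \cite{Ha} treated prime levels for $k\ge5$ by the Selberg trace formula, and Ibukiyama \cite{Ib} added the weights $3$ and $4$. Tsushima \cite{Ts82,Ts83} developed the approach through the holomorphic Lefschetz formula, and obtained the first formulas for $j>0$. Wakatsuki \cite{Wa} extended Hashimoto's work to $j>0$. For paramodular groups of square-free level, see Ibukiyama--Kitayama \cite{IK}.

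The papers \cite{Ha}, \cite{Wa} also express the dimension for any arithmetic group as a sum over families of its conjugacy classes. To get a number from this, one has to classify these families and find their centralizers. As far as we know, this has not been done for $\Gn$ with general $N$. The problem is recorded as open for the levels $p^n$, $n\ge2$, by Cohen \cite{Co2}, whose local computations \cite{Co1,Co2} are motivated by it; the level $4$ mentioned above is an exception.

\subsection{The dimension formula}
For a prime power $q=p^n>1$, put
\[
m=\lfloor n/2\rfloor,\quad m'=\lfloor (n-1)/2\rfloor,\quad \psi=\psi(q)=q+q/p,\quad c=c(q)=p^m+p^{m'},
\]
and let $\nu_d=\nu_d(q)$ be the number of roots modulo $q$ of the $d$-th cyclotomic polynomial. Extend $\psi,c,\nu_d$ multiplicatively. Thus $\psi(N)$ and $c(N)$ are the index and the number of cusps of $\Gamma_0(N)\subset\mathrm{SL}_2(\z)$.

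Each function in Table~\ref{tab:main} is the product, over all primes $p$, of its factor at $q=p^n\,\|\,N$. A list $[x_0;x_1,\dots,x_r]$ gives the factors for $n=0,1,\dots$, and its last entry is valid for all $n\ge r$. Unless a list says otherwise, the factor for $n=0$ is $1$. For instance $I_2=7\psi(N)^2$ if $N$ is odd.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
 & \textit{Factor at $q=p^n$, $n\ge1$} & \textit{Exceptional prime}\\ \hline
$I_1$ & $\psi q^2(1+p^{-2})$ & \\
$I_2$ & $\psi^2$ & $p=2$: $[7;57,264,8\psi^2]$\\
$I_3$ & $\psi+\nu_3$ & $p=3$: $[1;7,2q]$\\
$I_4$ & $\psi+\nu_4$ & $p=2$: $[5;23,8\psi]$\\
$F_3$ & $\psi+\nu_3$ & $p=3$: $[1;1,0]$\\
$F_4$ & $\psi+\nu_4$ & $p=2$: $[1;3,0]$\\
$F_5$ & $\nu_5$ & \\
$F_6$ & $\nu_3^2$ & $p=2$: $[1;\frac32,\frac32,0]$\\
$F_8$ & $2+(\frac{-1}p)+(\frac{-2}p)$ & $p=2$: $[1;1,0]$\\
$F_{12}$ & $\nu_3+\nu_4$ & \\ \hline
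$B$ & $\psi(p^{2m}+p^{2m'})$ & \\
$K$ & $\psi c$ & $p=2$: $[4;24,96,6\psi c]$\\
$J$ & $\nu_3c$ & $p=3$: $[1;2,2,0]$\\
$J'$ & $\nu_3c$ & $p=3$: $[1;2,3,0]$\\ \hline
$A$ & $p^{2m}c+\psi(p^{m'+1}+p^{m'}-1)/p$ & \\
$C$ & $\psi((p+1)c-2)/p$ & $p=2$: $[1;2\psi(c-1)]$\\
$E$ & $c^2$ & $p=2$: $[2;8,24,3c^2]$\\
$E'$ & $c^2$ if $q\equiv1 \bmod 4$, otherwise $0$ & $p=2$: $q$ ($n$ odd), $\psi$ ($n$ even)\\
$T_3$ & $c+\nu_3$ & $p=3$: $[1;3,3^{m}+3^{m'+1}]$\\
$T_4$ & $c+\nu_4$ & $p=2$: $[1;3,6,10,2c]$\\ \hline
\end{tabular}
\medskip
\caption{The Euler factors. Here $\psi,c,\nu_d$ stand for their values at $q$.}\label{tab:main}
\end{table}

As for the weight, put $\alpha=k+j-1$, $\beta=k-2$ and $\epsilon_4=(-1)^{j/2}$. Put $\epsilon_3=1,-1,0$ according as $j\equiv0,1,2\bmod 3$. Let $e(x)=\exp(2\pi ix)$, $\zeta_d=e(1/d)$, $\omega=\zeta_3$ and
\[
\Phi(x,y)=\frac{(xy)^k(x^j+x^{j-1}y+\dots+y^j)}{(1-x^2)(1-xy)(1-y^2)}.
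\]
To the six roots of unity $\zeta$ of order $3$, $4$ or $6$ we attach the following numbers.
\begin{equation}\label{kappa}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\zeta & \omega^{\pm1} & \pm i & \zeta_6^{\pm1}\\ \hline
w_\zeta & 6&4&6\\
\nu_\zeta & \nu_3(N)&\nu_4(N)&\nu_3(N)\\
\kappa_\zeta & -\frac32J\mp\frac{i}{\sqrt3}J' & -\nu_4(N)c(N) & -\frac12\nu_3(N)c(N)
\end{array}
\end{equation}

\begin{thm}\label{main}
Let $N\ge1$, $k\ge4$, and let $j\ge0$ be even. Then $\dim S_{k,j}(N)=\mc I+\mc K+\mc S$, where
\begin{align*}
\mc I={}&\frac{\alpha\beta(\alpha^2-\beta^2)}{17280}I_1+\frac{(-1)^k\alpha\beta}{1152}I_2+(\alpha+\beta)\Big(\frac{\epsilon_3I_3}{54}+\frac{\epsilon_4I_4}{384}\Big)\\
&+\sum_\zeta\frac{\nu_\zeta\psi(N)}{12w_\zeta}\cdot\frac{\alpha\zeta^k-\beta\zeta^{k+j+1}}{(1-\zeta)^2(1-\zeta^2)}+\frac{F_4}{16}\Phi(i,i)\\
&+2\,\mathrm{Re}\Big\{\frac{F_3}{36}\Phi(\omega,\omega)+\frac{\nu_3(N)\nu_4(N)}{12}\big(\Phi(i,\omega)+\Phi(-i,\omega)\big)\\
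&\qquad\qquad+\frac{F_6}9\big(\Phi(\omega,-\omega)+\Phi(\omega,-\omega^2)\big)+\frac{F_5}5\big(\Phi(\zeta_5,\zeta_5^2)+\Phi(\zeta_5,\zeta_5^3)\big)\\
&\qquad\qquad+\frac{F_8}8\big(\Phi(\zeta_8,\zeta_8^3)+\Phi(\zeta_8,-\zeta_8)\big)+\frac{F_{12}}{12}\Phi(\zeta_{12},-\zeta_{12})\Big\},\\
\mc K={}&-\frac{\alpha^2-\beta^2}{288}B-\frac{(-1)^k(\alpha+\beta)}{192}K+\sum_\zeta\frac{\kappa_\zeta}{w_\zeta}\cdot\frac{\zeta^k-\zeta^{k+j+1}}{(1-\zeta)^2(1-\zeta^2)},\\
\mc S={}&\frac{j+1}{48}(2A-C)+\frac{(-1)^k}{32}(2E-E')-\frac{\epsilon_3}6T_3-\frac{\epsilon_4}8T_4 .
\end{align*}
\end{thm}

Many of these terms vanish when $4\mid N$ or $9\mid N$. For example,
\[
\dim S_{k,0}(8)=\frac{(2k-3)(2k^2-6k+9)}{36}-\frac32+(-1)^k\Big(k^2-6k+\frac{37}4\Big)-\frac19\Big(\frac k3\Big).
\]
Some numerical values are given in Section~\ref{app}.

\begin{rmk}
The weights $k\le3$ are not covered. There the same expression computes an Euler characteristic, and we do not determine the higher cohomology.
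\end{rmk}

\subsection{Discussion about the proofs}
We never classify the conjugacy classes of $\Gn$. Following Tsushima \cite{Ts82}, we apply the Lefschetz formula on the Igusa compactification. The level then enters only through the permutation character $\chi$ of $\mathrm{Sp}_2(\z)$ on the Lagrangian submodules of $(\z/N)^4$.

\subsubsection{The four strata: Type 0, 1, 2, 3}
As in Mumford's proportionality theorem \cite{Mu}, we split off the logarithmic cotangent bundle. This writes each Lefschetz number as a sum over the strata of the compactification; a stratum is of Type $r$ if it has codimension $r$. The boundary strata produce cotangent sums weighted by $\chi$. We combine the symmetries of $\chi$ with the three-term cotangent identity, familiar from the reciprocity law for Dedekind sums. Three of the sums then cancel between different strata, and the others are elementary.

\subsubsection{Counting modulo prime powers}
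It remains to count fixed Lagrangians (Section~\ref{sec:fix}) and orbits of the group of translations (Section~\ref{sec:orb}). The most delicate case is that of the reflections at $p=2$. One has to decide which stable orbits have a non-zero Dedekind sum, and this leads to the function $E'$.

\section{Notations and preliminaries}
Let $\Gamma=\mathrm{Sp}_2(\z)\subset\mathrm{GL}_4(\z)$. We put $\mm(g)=\smat g00{g^{-t}}$ for $g\in\mathrm{GL}_2(\z)$, and $\nn(S)=\smat1S01$ for $S$ in the lattice $U$ of integral symmetric $2\times2$ matrices. The usual embedding of $\mathrm{SL}_2\times\mathrm{SL}_2$ is written $g_1\times g_2$. Let $h_d\in\mathrm{SL}_2(\z)$ be an element of order $d\in\{3,4,6\}$, with $h_3=\smat01{-1}{-1}$ and $h_4=\smat01{-1}0$.

Let $v_1,v_2$ be the standard basis of $\z^2$, and $v_3=v_1+v_2$. We write $v^2=vv^t$ and $S[v]=v^tSv$. The reflections $r_1=\smat100{-1}$ and $r_2=\smat0110$ have primitive eigenvectors $(v_+,v_-)=(v_1,v_2)$ and $(v_1+v_2,v_1-v_2)$ respectively. For either reflection put
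\[
\pr(S)=(S[v_+],S[v_-]).
\]
We write $x_+=\max(x,0)$. For a statement $P$, $[P]$ is $1$ or $0$ according as $P$ is true or false. The mean value of a periodic function on a lattice, or on a coset of one, is denoted by $\av{\cdot}$.

\subsection{Lagrangians modulo $N$}
Let $\mc X_N=\Gamma/\Gn$ be the set of free isotropic direct summands of rank $2$ in $(\z/N)^4$. Let $\chi(\gamma)=\chi_N(\gamma)$ be the number of fixed points of $\gamma$ on $\mc X_N$. Then $\mc X_N=\prod_{q\|N}\mc X_q$ and $\chi_N=\prod\chi_q$. Conjugation by $\mathrm{diag}(1,1,-1,-1)$ gives
\begin{equation}\label{even}
\chi(\mm(g)\nn(-S))=\chi(\mm(g)\nn(S)).
\end{equation}
The mean $\av{\chi(\mm(g)\nn(S))}$ over $S\in U$ is the number of $U$-orbits on $\mc X_N$ which are stable under $\mm(g)$.

For $L\in\mc X_N$ and a primitive vector $v$, the \textit{width} $w(L)$ is the least $t>0$ such that $\nn(tv^2)$ fixes $L$. We take $v=v_1$ unless stated otherwise. Let $w'(L)$ be the least $t'>0$ such that $\nn\smat t{t'}{t'}0$ fixes $L$ for some $t$.

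Pl\"ucker coordinates identify $\mc X_q$ with the set of primitive solutions, up to units, of
\begin{equation}\label{pl1}
x_0x_4=x_1x_3-x_2^2\quad\text{in }\z/q.
\end{equation}
Here $\mm(g)$ fixes $x_0,x_4$ and acts on $Z=\smat{x_1}{x_2}{x_2}{x_3}$ by $Z\mapsto gZg^t$. Regrouping the coordinates, we may also write the points as pairs $(z,Q)$ with $Q\in\mathrm M_2(\z/q)$ and
\begin{equation}\label{pl2}
\det Q=-z^2,\qquad (g_1\times g_2)(z,Q)=(z,g_1Qg_2^{-1}).
\end{equation}
The points with $z=1$ are graphs, and those with $z=0$ are sums of two lines.

\subsection{Cotangent sums}
Fix a multiple $M$ of $12N$. For real $t\notin M\z$ put $\ct(t)=\cot(\pi t/M)$ and $\cs(t)=\sin^{-2}(\pi t/M)$. For $t\in M\z$ put $\ct(t)=0$ and $\cs(t)=1/3$. With these conventions the distribution relations
\begin{equation}\label{dist}
\ct(t)=\frac1l\sum_{s\bmod l}\ct\Big(\frac{t+sM}l\Big),\qquad \cs(t)=\frac1{l^2}\sum_{s\bmod l}\cs\Big(\frac{t+sM}l\Big)
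\end{equation}
hold for all $t$. In particular, for $w\mid M$ and $t$ running over $\z$,
\begin{equation}\label{cssum}
M^{-1}\av{[w\mid t]\cs(t)}=1/(3w^2).
\end{equation}
Put $\delta(t)=[t\in M\z]$. If $x+y+z=0$, then
\begin{equation}\label{three}
\ct(x)\ct(y)+\ct(y)\ct(z)+\ct(z)\ct(x)=1-\delta(x)\cs(y)-\delta(y)\cs(z)-\delta(z)\cs(x).
\end{equation}
This is the addition formula if no argument lies in $M\z$, and it is immediate otherwise.

\section{Description of the Lefschetz numbers}
Let $X$ be the Igusa compactification of full level $M$ \cite{Ig67}. It is smooth and projective, and its boundary $D=\sum D_i$ has simple normal crossings. The group $G=\mathrm{Sp}_2(\z/M)/\{\pm1\}$ acts on it. A \textit{stratum} is $X$ itself or a connected component of an intersection of some of the $D_i$. The strata of Type $1,2,3$ form one $G$-orbit each. They correspond to the cones spanned by $\{v^2\}$, $\{v_1^2,v_2^2\}$ and $\{v_1^2,v_2^2,v_3^2\}$. If a point of the upper half space is written as $\sum z_iv_i^2$, then the $e(z_i/M)$ are local coordinates near the last stratum.

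Let $\mathbb E$ be the Hodge bundle on $X$, so that $\Omega_X(\log D)=\Sym^2\mathbb E$. Put $\mc V=(\det\mathbb E)^k\otimes\Sym^j\mathbb E$. The sections of $\mc V(-D)$ are the cusp forms of full level $M$. We let $g\in G$ act by pull-back, and write $\mc L(g)$ for its Lefschetz number on $\mc V(-D)$.

\begin{lem}\label{van}
One has $\dim S_{k,j}(N)=|G|^{-1}\sum_{g\in G}\chi(g)\mc L(g)$.
\end{lem}
\begin{proof}
We use the following form of Kawamata--Viehweg vanishing, due to Suh and Wu (see \cite{Wu}). Let $\mc F$ be the canonical extension of the smallest non-zero step of the Hodge filtration of a polarizable variation of Hodge structure on $X\setminus D$ with unipotent monodromy around $D$. If $\mc H$ is a nef and big line bundle, then $H^i(X,K_X\otimes\mc F\otimes\mc H)=0$ for $i>0$.

Since $\mc V(-D)=K_X\otimes\Sym^j\mathbb E\otimes(\det\mathbb E)^{k-3}$, this applies for $k\ge4$. So $\mc L$ is the character of $G$ on the cusp forms, and Frobenius reciprocity gives the lemma.
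\end{proof}

For an equivariant bundle on a variety fixed pointwise by $g$, with Chern roots $y$ and corresponding eigenvalues $\eta$, put
\[
\ch_g=\sum\eta e^y,\qquad \td_g=\prod_{\eta=1}\frac y{e^y-1}\prod_{\eta\ne1}\frac1{1-\eta e^y}.
\]
The holomorphic Lefschetz formula \cite[\S4]{AS} states that $\mc L(g)=\int_{X^g}\ch_g(\mc V(-D))\td_g(\Omega_X)$. We also put
\begin{equation}\label{R}
R_t(x)=\frac{e(t/M)e^{-x}}{1-e(t/M)e^{-x}}-\frac{\delta(t)}x=-\frac12+\frac i2\ct(t)+\frac14\cs(t)\,x+\cdots.
\end{equation}
The coefficient of $x^2$ is an odd function of $t$.

\begin{prop}\label{strat}
One has
\[
\mc L(g)=\sum_\Delta\sum_Y\int_Y\ch_g(\mc V)\,\td_g(\Omega_\Delta(\log))\prod_oR_{t_o}(x_o).
\]
Here $\Delta$ runs over the $g$-stable strata, $Y$ over the components of $\Delta^g$ contained in no smaller stratum, and $o$ over the $g$-orbits on the set of $D_i$ containing $\Delta$. Further, $x_o$ is the class of $D_o=\sum_{i\in o}D_i$, and $g$ acts on $\mc O(-D_o)|_Y$ by $e(t_o/M)$.
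\end{prop}
\begin{proof}
By the residue sequence, $\Omega_X=\Omega_X(\log D)+\bigoplus_i\mc O(-D_i)-\bigoplus_i\mc O$ in equivariant $K$-theory. Let $Y_0$ be a component of $X^g$, and let $o$ be any orbit of boundary components, of length $l$. On $Y_0$ the bundle $\bigoplus_{i\in o}\mc O(-D_i)$ has all its Chern roots equal to $-x_o/l$. Its eigenvalues are the $l$-th roots of $e(t_o/M)$. Also $\td_g(\bigoplus_{i\in o}\mc O)=1/l$.

The number $e(t_o/M)$ differs from $1$ exactly when $Y_0\subset D_o$, because $1$ is not an eigenvalue on the conormal bundle of $Y_0$. Hence the integrand on $Y_0$ is $\ch_g(\mc V)\td_g(\Omega_X(\log D))$ times the product over all $o$ of
\[
l\,R_{t_o}(x_o)\quad\text{if }Y_0\subset D_o,\qquad 1+x_oR_0(x_o)\quad\text{otherwise}.
\]
Near a fixed point, $g$ permutes suitable local equations of the $D_i$ up to constants. So in the second case $D_o$ cuts out on $Y_0$ exactly $l$ times a smooth divisor, and these divisors meet transversally.

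Expanding the product, we get each pair $(\Delta,Y)$ once, with a factor $l$ for each orbit $o$ containing $\Delta$. These factors cancel, since $\Omega_X(\log D)|_\Delta=\Omega_\Delta(\log)+\bigoplus_{D_i\supset\Delta}\mc O$.
\end{proof}

\textit{In the next two sections, the symbols of Table~\ref{tab:main} and the $\kappa_\zeta$ are defined in terms of $\chi$. Their values are computed in Sections~\ref{sec:fix} and \ref{sec:orb}.}

\section{Contribution of the Type 0 stratum}\label{sec:int}
The terms with $\Delta=X$ are indexed by the conjugacy classes of elements of finite order in $\Gamma/\{\pm1\}$. Let $(\eta_1,\eta_2)$ be the eigenvalues of such an element on $\mathbb E$, and $x,y$ the Chern roots. The integrand is $\Phi(\eta_1e^x,\eta_2e^y)$, multiplied by $-t$ for each factor $1-e^t$ of the denominator.

The eigenbundles of $\mathbb E+\mathbb E^\vee$ are canonical extensions of local systems, so their Chern classes vanish. In the first four cases below this gives respectively $x^2+y^2=0$, $x^2=y^2=0$, $y=0$ and $x=y$. On expanding, the term of top degree is
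\begin{equation}\label{top}
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
(1,1): & \frac16\alpha\beta(\alpha^2-\beta^2)\cdot xy(x+y),\\
(1,-1): & \frac12(-1)^k\alpha\beta\cdot xy,\\
(1,\zeta): & (\alpha\zeta^k-\beta\zeta^{k+j+1})(1-\zeta)^{-2}(1-\zeta^2)^{-1}\cdot x,\\
(\zeta_d,\zeta_d^{-1}),\ d=3,4: & \frac1d\epsilon_d(\alpha+\beta)\cdot x,\\
\text{isolated points}: & \Phi(\eta_1,\eta_2)\cdot1 .
\end{array}
\end{equation}
The \textit{mass} of a class is the orbifold integral of the last factor in \eqref{top} over the fixed locus modulo the centralizer. For an isolated point it is the reciprocal of the order of the centralizer.

The classes and their centralizers are classical; see \cite{Go}, \cite{Ue}, and \cite{Ha}, \cite{Ts82} for the volumes. There are $34$ classes, which come from the $56$ classes in $\Gamma$. We recall them in Table~\ref{tab:ell}. A star means that the inverse classes, with the complex conjugate eigenvalues, are to be added. In the two rows with $\gamma',\gamma''$, the element $\gamma'$ has the form $h_3\times h_6^{\pm1}$, and $\gamma''^3$ is conjugate to $\mm(r_2)$.

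\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textit{Eigenvalues up to sign}&\textit{Elements}&\textit{Masses}\\ \hline
$(1,1)$&$1$&$1/2880$\\
$(1,-1)$&$\mm(r_1)$; $\mm(r_2)$&$1/576$; $6/576$\\
$(1,\zeta)$, six classes&$1\times h_d^{\pm1}$&$1/(12w_\zeta)$\\
$(i,-i)$&$\mm(h_4)$; $h_4\times h_4^{-1}$&$2/96$; $3/96$\\
$(\omega,\omega^2)$&$h_3\times h_3^{-1}$&$1/18$\\
$(i,i)$&$h_4\times h_4$&$1/16$\\
$(\omega,\omega)^*$&$h_3\times h_3$&$1/36$\\
$(\pm i,\omega)^*$&$h_4^{\pm1}\times h_3$&$1/12$\\
$(\omega,-\omega)^*$&$\gamma'$; $\gamma''$&$1/36$; $1/12$\\
$(\omega,-\omega^2)$&$\gamma'$; $\gamma''$&$1/18$; $1/6$\\
$(\zeta_5,\zeta_5^2)^*$; $(\zeta_5,\zeta_5^3)^*$&$\gamma_5$&$1/5$; $1/5$\\
$(\zeta_8,\zeta_8^3)$; $(\zeta_8,-\zeta_8)^*$&$\gamma_8$&$1/4$; $1/8$\\
$(\zeta_{12},-\zeta_{12})^*$&$\gamma_{12}$&$1/12$\\ \hline
\end{tabular}
\medskip
\caption{Elements of finite order. Here $\gamma_d$ denotes any element whose characteristic polynomial is the $d$-th cyclotomic polynomial.}\label{tab:ell}
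\end{table}

We put
\begin{gather*}
I_1=\chi(1),\quad I_2=\chi(\mm(r_1))+6\chi(\mm(r_2)),\quad I_3=\chi(h_3\times h_3^{-1}),\\
I_4=2\chi(\mm(h_4))+3\chi(h_4\times h_4^{-1}),\quad F_6=\tfrac14(\chi(\gamma')+3\chi(\gamma'')),\\
F_d=\chi(h_d\times h_d)\ \ (d=3,4),\qquad F_d=\chi(\gamma_d)\ \ (d=5,8,12).
\end{gather*}
We shall see in Section~\ref{sec:fix} that these do not depend on the choice of class. We shall also see that $\chi(1\times h_d)=\nu_d(N)\psi(N)$ and $\chi(h_4^{\pm1}\times h_3)=\nu_3(N)\nu_4(N)$. By \eqref{top} and Table~\ref{tab:ell}, the Type 0 stratum then contributes $\mc I$ to the sum in Lemma~\ref{van}.

\section{Contribution of the boundary}\label{sec:bd}
For each Type we fix one stratum and average over its stabilizer in $G$. We discard odd functions of $S$ by \eqref{even}, without further comment.

\subsection{Type 1}
Use coordinates $\smat\tau zz{\tau'}$, and let $\Delta$ be the divisor $\tau'=i\infty$. It is the compactified universal elliptic curve of level $M$, with fibres $\mathbf C/M(\z\tau+\z)$. Its stabilizer is the Jacobi group modulo $M$, of order $M^3|\mathrm{SL}_2(\z/M)|$. Let $\lambda$ be the class of the Hodge bundle of the base curve, which has degree $|\mathrm{SL}_2(\z/M)|/24$. On $\Delta$ the Chern roots of $\mathbb E$ are $\lambda,0$, and those of $\Omega_\Delta(\log)$ are $\lambda,2\lambda$. Let $x$ be the class of the normal bundle.

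Consider the weak Jacobi form of weight $-2$ and index $1$ (see \cite[\S9]{EZ}),
\[
\phi(\tau,z)=(e(z)-2+e(-z))\prod_{l\ge1}\frac{(1-e(l\tau+z))^2(1-e(l\tau-z))^2}{(1-e(l\tau))^4}.
\]
The product $\phi(\tau,z)e(\tau')$ is a section of a line bundle of class $-2\lambda-Mx$ on $\Delta$. By the product expansion its divisor is $2\Sigma$, where $\Sigma$ is the union of the $M^2$ disjoint sections $z\in\z\tau+\z$. Thus
\begin{equation}\label{normal}
-Mx=2\lambda+2\Sigma .
\end{equation}
Hence $x$ has degree $-2M$ on a fibre. It vanishes on $\Sigma$, whose normal bundle has class $-\lambda$. It equals $-2\lambda/M$ on any curve disjoint from $\Sigma$. We now sort the elements with fixed points by their image $h$ in $\mathrm{SL}_2(\z)$.

\subsubsection*{The case $h=1$}
Only the translations $\tau'\mapsto\tau'+t$ occur. The coefficient of $\lambda$ in $\ch(\mc V)\td(\Omega_\Delta(\log))$ is $\sum_{s=0}^j(k+s-\frac32)=\frac12(\alpha^2-\beta^2)$, and $\lambda^2=0$. By \eqref{R} and \eqref{cssum} the contribution is
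\begin{equation}\label{k1}
-\frac{\alpha^2-\beta^2}{96M}\av{\chi(\nn(tv_2^2))\cs(t)}=-\frac{\alpha^2-\beta^2}{288}B,\qquad B:=\sum_{L\in\mc X_N}w(L)^{-2}.
\end{equation}

\subsubsection*{The case $h=-1$}
The fixed curves lie over the points of order $1$ and of order $2$ of $\mathbf C/(\z\tau+\z)$. The orbifold degrees of $\lambda$ on these two loci are $1/24$ and $3/24$. The corresponding elements are conjugate to $\mm(r_1)\nn(tv_+^2)$ and $\mm(r_2)\nn(tv_+^2)$. The integrand is
\[
\tfrac12(-1)^k\big(1+\tfrac12(\alpha+\beta)\lambda\big)R_t(x).
\]
Put $K_i=\av{\chi(\mm(r_i)\nn(tv_+^2))}$ and $K=K_1+3K_2$. By \eqref{normal} the contribution is
\begin{equation}\label{k2}
-\frac{(-1)^k(\alpha+\beta)}{192}K-\frac{(-1)^k}{32}W_1,\qquad W_1:=\frac1M\av{\chi(\mm(r_2)\nn(tv_3^2))\cs(t)}.
\end{equation}

\subsubsection*{The case of elliptic $h$}
The six classes of $h$ are indexed by the eigenvalue $\zeta$ on the Hodge bundle of the base, and $h_3$ has $\zeta=\omega$. The centralizer of $h$ has order $w_\zeta$. There are $|1-\zeta|^2$ fixed points $\xi$ on $\mathbf C/(\z\tau+\z)$. The elements $\gamma_{\xi,\theta}$ above $h$ which fix a given lift of $\xi$ act there by $\tau'\mapsto\tau'+\theta$, and have unipotent part $\nn(\theta v_2^2)$. Here $\theta$ runs over $\z$ if $\xi=0$. If $\xi\ne0$, it runs over the solutions of $e(\theta)=\zeta^2$, because $\phi$ does not vanish at $\xi$. The contribution is
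\begin{equation}\label{k3}
\frac{\kappa_\zeta}{w_\zeta}\cdot\frac{\zeta^k(1+\zeta+\dots+\zeta^j)}{(1-\zeta)(1-\zeta^2)},\qquad
\kappa_\zeta:=\sum_\xi\av{\chi(\gamma_{\xi,\theta})\big(-\tfrac12+\tfrac i2\ct(\theta)\big)}.
\end{equation}
By \eqref{k1}--\eqref{k3}, the Type 1 strata contribute $\mc K-\frac1{32}(-1)^kW_1$.

\subsection{Type 2}
On the remaining strata $\mc V$ is trivial. The trace of $\mm(g)$ on it is $j+1$, $(-1)^k$ or $\epsilon_d$ according as $g=1$, $r_i$ or $h_d$. Taking means over $S\in U$ and writing $(s,t)=\pr(S)$, we define
\begin{gather*}
A=\av{\chi(\nn(S))},\qquad T_d=\av{\chi(\mm(h_d)\nn(S))},\qquad C=\sum_{L\in\mc X_N}w(L)^{-1}w'(L)^{-2},\\
E_i=\av{\chi(\mm(r_i)\nn(S))},\qquad E_i'=2\av{\chi(\mm(r_i)\nn(S))\ct(s/4)\ct(t/4)},
\end{gather*}
and $E=E_1+E_2$, $E'=E_1'+E_2'$.

The Type 2 stratum is a projective line with coordinate $e(z/M)$. Its stabilizer is $(U/MU)\rtimes\{1,r_1,r_2,h_4\}$. Each of the two divisors containing it has degree $-2$ on it, since $(v_1+v_2)^2+(v_1-v_2)^2=2v_1^2+2v_2^2$.

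For $g=1$ or $r_2$, the element $\mm(g)\nn(S)$ contributes only if $S$ is diagonal modulo $M$, and then it fixes the whole line. For $g=r_1$ or $h_4$, it has two fixed points, at each of which $\td_g=1/2$. The two divisors are interchanged by $r_2$ and $h_4$. By \eqref{R} and \eqref{dist}, the elements $g=1,r_2,r_1,h_4$ contribute in turn
\begin{equation}\label{edge}
\frac{j+1}8W_2-\frac{(-1)^k}4W_3+\frac{(-1)^k}{32}(2E_1-E_1')-\frac{\epsilon_4}8T_4,
\end{equation}
where
\[
W_2=\frac1M\av{\chi(\nn(t_1v_1^2+t_2v_2^2))\cs(t_1)},\qquad W_3=\frac1M\av{\chi(\mm(r_2)\nn(tv_1^2))\cs(t)}.
\]

\subsection{Type 3}
This stratum is a point. Its stabilizer is $(U/MU)\rtimes\mathfrak S_3$, where $\mathfrak S_3$ permutes the $v_i^2$. Write $S=\sum t_iv_i^2$. Then $t_o$ is the sum of the $t_i$ with $i\in o$. The two $3$-cycles contribute
\begin{equation}\label{v1}
-\frac{\epsilon_3}6T_3 .
\end{equation}

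\begin{lem}\label{v2}
The translations contribute $\frac{j+1}{48}(2A-C)-\frac{j+1}8W_2$.
\end{lem}
\begin{proof}
By symmetry in the $t_i$, the contribution is $\frac{j+1}{48}\big(-A+3\av{\chi(\nn(S))\ct(t_1)\ct(t_2)}\big)$. Put $u=t_1+t_2$. Modulo $v_3^2$ we have $S\equiv uv_1^2-t_2(v_1v_3^t+v_3v_1^t)$. Conjugate by the reflection which fixes $v_3$ and negates $v_1$. This shows that the mean of $\chi(\nn(S))$ over $t_3$ is even in $t_2$ when $u$ is fixed. Thus $\av{\chi(\nn(S))\ct(u)\ct(t_2)}=0$, and the same holds with $t_1$ in place of $t_2$.

Now apply \eqref{three} to $(t_1,t_2,-u)$. The terms with $\delta(t_1)$ and $\delta(t_2)$ give $W_2$ each. When $u=0$, the mean over $t_3$ is $\sum_Lw(L)^{-1}[w'(L)\mid t_2]$, after a change of basis. So the term with $\delta(u)$ gives $C/3$, by \eqref{cssum}. Hence $\av{\chi(\nn(S))\ct(t_1)\ct(t_2)}=A-2W_2-C/3$.
\end{proof}

\begin{lem}\label{v3}
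The three transpositions contribute $(-1)^k\big(\frac1{32}(2E_2-E_2')+\frac1{32}W_1+\frac14W_3\big)$.
\end{lem}
\begin{proof}
They are conjugate to $r_2$. Here $\pr(S)=(s,t)$ with $t=t_1+t_2$ and $s=t+4t_3$. Conjugation by $U$ shows that $P=\chi(\mm(r_2)\nn(S))$ depends only on $(s,t)$. Conjugation by $\mm(r_1)$ shows that it is symmetric in $s$ and $t$. The contribution is
\[
\tfrac18(-1)^k\big(E_2-\av{P\ct(t)\ct(t_3)}\big).
\]
Both $P$ and $t_3$ are invariant under $(s,t)\mapsto(s+M,t+M)$. So by \eqref{dist} we may replace $\ct(t)$ with $\ct(t/4)$. Apply \eqref{three} to $(t/4,t_3,-s/4)$ and use the symmetry of $P$. We get
\[
2\av{P\ct(t/4)\ct(t_3)}=E_2+\tfrac12E_2'-\av{P\,\delta(t_3)\cs(t/4)}-2\av{P\,\delta(t/4)\cs(t_3)}.
\]
The first mean on the right equals $4W_3$ by \eqref{dist}, and the second equals $W_1/4$.
\end{proof}

Add \eqref{edge}, \eqref{v1} and the two lemmas to the Type 1 contribution. The sums $W_1,W_2,W_3$ cancel, and we obtain the following.

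\begin{prop}\label{bdry}
The boundary strata contribute $\mc K+\mc S$ to the sum in Lemma~\ref{van}.
\end{prop}

\section{Counting fixed Lagrangians}\label{sec:fix}
We now work modulo $q=p^n>1$. The value of $I_1=|\mc X_q|$ is standard. On $\mathbf P^1(\z/q)$ the element $h_d$ has $\nu_d$ fixed points, and $\nu_6=\nu_3$. The element $\smat1\theta01$ has
\[
f_q(\theta)=\sum w\,[w\mid\theta]
\]
fixed points, where $w$ runs over the widths of the $c$ cusps of $\Gamma_0(q)$. So $f_q$ has mean $c$.

\begin{lem}\label{fix}
Let $\gamma\in\Gamma$ have characteristic polynomial $F=X^4-a_1X^3+a_2X^2-a_1X+1$.
\begin{enumerate}
\item Suppose that $F$ is a product of two quadratics with constant term $1$ which are coprime modulo $p$. Then $\chi_q(\gamma)$ is the product of the numbers of fixed lines in the two corresponding planes.
\item Suppose that $\mathbf F_p^4$ is a cyclic $\mathbf F_p[\gamma]$-module. Then $\chi_q(\gamma)$ is the number of pairs $(u,v)\in\z/q\times(\z/q)^\times$ with
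\begin{equation}\label{uv}
u(v+1)=a_1v,\qquad u^2+v^2+1=a_2v .
\end{equation}
\item Let $\gamma=g_1\times g_2$, and let $\mathfrak n$ be the number of $Q\bmod q$ with $\det Q=-1$ and $g_1Q=Qg_2$. If $n=1$, then $\chi_q(\gamma)$ is $\mathfrak n$ plus the number of pairs of fixed lines. If $n\ge2$ and $g_1$ fixes no line modulo $p^2$, then $\chi_q(\gamma)=\mathfrak n$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) the module is the orthogonal sum of the two planes, and any stable submodule decomposes accordingly.

In (2) the module is $(\z/q)[X]/(F)$. For $P=X^2-uX+v$ let $P^*$ be the monic reciprocal polynomial. If $L$ is fixed and has characteristic polynomial $P$, then $F=PP^*$ and $L$ is the ideal $(P^*)$. Conversely, if $F=PP^*$, this ideal is a free summand. It is isotropic, since the adjoint of $P^*(\gamma)$ is a unit times $P(\gamma)$. The equation $F=PP^*$ is \eqref{uv}.

For (3) use \eqref{pl2}. The fixed points with $z$ a unit are counted by $\mathfrak n$. If $p\mid z$, then $Q$ has rank one modulo $p^{\min(n,2)}$, and its image and kernel are fixed lines.
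\end{proof}

\subsection{Elements of finite order other than the reflections}
Part (1) of Lemma~\ref{fix} gives $\chi_q(h_4^{\pm1}\times h_3)=\nu_3\nu_4$. It also gives $\chi_q(1\times h_d)=\nu_d\psi$, unless $(p,d)=(2,4)$ or $(3,3)$. In these two cases part (3) gives the same answer, as $\mathfrak n=0$.

Part (2) applies to $\gamma_5,\gamma_8,\gamma_{12}$, since $\z^4$ has rank one over $\z[\zeta_d]$.
\begin{itemize}
\item For $\gamma_5$, eliminating $u$ from \eqref{uv} gives $v^4+v^3+v^2+v+1=0$.
\item For $\gamma_8$ the equations are $u(v+1)=0=u^2+v^2+1$. For odd $p$, either $u=0$ and $v^2=-1$, or $v=-1$ and $u^2=-2$. There is one solution modulo $2$ and none modulo $4$.
\item For $\gamma_{12}$, either $u=0$ and $v^2+v+1=0$, or $v=-1$ and $u^2=-1$.
\end{itemize}
This gives $F_5$, $F_8$ and $F_{12}$.

For odd $p$, part (1) gives $\chi_q(\gamma')=\chi_q(\gamma'')=\nu_3^2$. Let $p=2$. The traces of $h_3$ and $h_6$ differ by $2$. So by part (3), $\chi_q(\gamma')$ is $3$ for $n=1$ and $0$ for $n\ge2$. Since $\gamma''^3\not\equiv1\bmod2$, part (2) applies to $\gamma''$. It leads to $v=-1$ and $u^2=-3$, which has $1,2,0$ solutions for $n=1$, $n=2$, $n\ge3$. This gives $F_6$.

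Next let $\gamma$ be $h_d\times h_d^{\pm1}$ with $d=3,4$, or $\mm(h_4)$. If $p\nmid d$, then $\z_p^4$ is a unimodular Hermitian plane over $\z_p[\gamma]$. In the inert case the fixed Lagrangians are its $\psi$ isotropic lines. In the split case they are the two eigenspaces, together with the $\psi$ sums of a line in one eigenspace and its annihilator in the other. So $\chi_q(\gamma)=\psi+\nu_d$.

Let $p\mid d$. For $h_d\times h_d^{\pm1}$, the number $\mathfrak n$ counts the elements of norm $\mp1$ in $\z[\zeta_d]/q$. It equals $2$ if $q=2$. Otherwise there are $2q$ elements of norm $1$ and none of norm $-1$. For $n=1$ there is also one pair of fixed lines. This gives $I_3$, $F_3$ and $F_4$.

Finally, let $p=2$. In \eqref{pl1} the element $\mm(h_4)$ sends $(x_1,x_2,x_3)$ to $(x_3,-x_2,x_1)$. It has $7$ fixed points for $q=2$. Let $n\ge2$. The fixed points with $x_0$ or $x_4$ odd are given by $x_1=x_3$, $2x_2=0$ and $x_0x_4=x_1^2$, so there are $2\psi$ of them. Any other fixed point would have $x_1,x_2$ odd and $x_3=-x_1$, which contradicts \eqref{pl1} modulo $4$. Thus $I_4=23$ for $q=2$, and $I_4=4\psi+6q=8\psi$ for $n\ge2$.

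\subsection{The functions $B$, $I_2$ and $K$}
Write vectors as $(x,y)$ with $x,y\in(\z/q)^2$, and put $\ell(x,y)=v^ty$. If $\ell(L)=(p^a)$, then $w(L)=p^{(n-2a)_+}$. There are $\psi q^2$ Lagrangians with $a=0$, and $\psi q^2p^{-2s}$ with $a\ge s$ for $1\le s\le n$. Hence
\[
B=\psi\cdot\Big(1+(1-p^{-2})\sum_{a=1}^{m'}p^{2a}+p^{2m}\Big)=\psi\cdot(p^{2m'}+p^{2m}).
\]

Now take $v=v_+$ and $\gamma=\mm(r_i)\nn(tv^2)$. A Lagrangian is fixed by $\gamma$ if and only if the pairing $(\gamma\,\cdot,\cdot)$ vanishes on it, where $(\cdot,\cdot)$ is the symplectic form. This pairing is the sum of the alternating form $(\mm(r_i)\,\cdot,\cdot)$ and of $\pm t\,\ell\otimes\ell$. Restricting to the diagonal, we see that both summands must vanish. Therefore $K_i=\sum1/w(L)$, taken over the fixed points of $\mm(r_i)$.

For odd $p$ these fixed points are the pairs of lines. So $\chi_q(\mm(r_i))=\psi^2$ and $K_i=\psi c$.

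Let $p=2$. For $q=2$ we have $\chi_q(\mm(r_1))=15$ and $K_1=9$. For $n\ge2$ the fixed points of $\mm(r_1)$ in \eqref{pl2} are given by $2z=0$ and $\det Q=0$. So $\chi_q(\mm(r_1))=2\psi^2$ and $K_1=2\psi c$.

The fixed points of $\mm(r_2)$ in \eqref{pl1} are given by $x_1=x_3$, and there $\ell(L)=(x_0,x_1-x_2)$. We divide them into three sets.
\begin{itemize}
\item $x_0=1$. There are $q^2$ points, and $\sum1/w=q$.
\item $x_4=1$ and $x_0$ is even. The difference $x_1-x_2$ takes each even value $q$ times. There are $q^2/2$ points, and $\sum1/w=q(c-1)$.
\item $x_2=1$ and $x_0,x_4$ are even. For $n=1,2$ there are $1$ and $8$ points, all of width $1$. For $n\ge3$ write $(x_0,x_4,x_1)=(2x,2x',1+2u)$. The equation says that $\smat{-u}x{-x'}{u+1}$ is an idempotent of rank one modulo $q/4$, and $w$ is the width of its image. Each line is the image of $q/4$ idempotents, and each idempotent has $8$ lifts. There are $3q^2/4$ points, and $\sum1/w=2q\,c(q/4)=qc$.
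\end{itemize}
So for $n=1$, $n=2$, $n\ge3$ we have $\chi_q(\mm(r_2))=7,32,\psi^2$ and $K_2=5,20,2qc$. This gives $I_2$ and $K$.

\subsection{The numbers $\kappa_\zeta$}
Let $\zeta$ have order $d$. If $p\nmid|1-\zeta|^2$, then Lemma~\ref{fix}~(1) gives $\chi_q(\gamma_{\xi,\theta})=\nu_df_q(\theta)$. This is even in $\theta$, and the case $d=6$ of \eqref{kappa} follows.

Let $p=|1-\zeta|^2\in\{2,3\}$. For $\xi=0$ the element is $h\times\smat1\theta01$, and we use Lemma~\ref{fix}~(3). Comparing traces shows that $\chi_q=0$ for $n\ge2$. For $n=1$ we get
\[
f_2(\theta)+2[\theta\text{ odd}]=3\quad(d=4),\qquad f_3(\theta)+6[\theta\equiv-1\bmod3]\quad(\zeta=\omega).
\]
The second formula uses that $h_3$ is conjugate to $\smat1101$ in $\mathrm{SL}_2(\mathbf F_3)$.

For $\xi\ne0$ the translation part of $\gamma_{\xi,\theta}$ does not lie in $(1-h)\z^2$. So $\gamma_{\xi,\theta}$ has a single Jordan block modulo $p$, and Lemma~\ref{fix}~(2) applies. For $d=4$ we have $a_1=a_2=2$, and \eqref{uv} has one solution modulo $2$ and none modulo $4$. For $d=3$ we have $(a_1,a_2)=(1,0)$, and \eqref{uv} reduces to $(v^2+v+1)^2=0$. This has $1,3,0$ solutions for $n=1$, $n=2$, $n\ge3$.

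For $d=4$ all these functions are even in $\theta$, and we get $\kappa_{\pm i}=-\nu_4(N)c(N)$.

For $\zeta=\omega$ write $N=3^nN'$ with $3\nmid N'$. We may assume that $\nu_3(N')\ne0$, and then every width $w\mid N'$ is $\equiv1\bmod3$. By \eqref{dist}, the mean of $\ct$ on $-w/3+w\z$ and on $-w+3w\z$ is $\cot(-\pi/3)=-1/\sqrt3$. Summing over the three points $\xi$, we find
\[
\frac{\kappa_\omega}{\nu_3(N')c(N')}=-\frac32-\frac i{\sqrt3},\quad-3-\frac{2i}{\sqrt3},\quad-3-\frac{3i}{\sqrt3},\quad0
\]
for $n=0$, $n=1$, $n=2$, $n\ge3$. Passing to inverse elements gives $\kappa_{\omega^2}=\overline{\kappa_\omega}$. This proves \eqref{kappa}, with $J$ and $J'$ as in Table~\ref{tab:main}.

\section{Counting orbits of translations}\label{sec:orb}
When working at $p$ we write $U$ for $U\otimes\z_p$. For $0\le a\le n$ put $a'=\min(a,n-a)$ and $\phi_a=\varphi(p^{a'})$, where $\varphi$ is Euler's function. Then $\sum_a\phi_a=c$.

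For $L\in\mc X_q$ let $Y\supset q\z_p^2$ be the lattice of all $y$ such that $(x,y)\in L$ for some $x$. Choose a basis $\ee_1,\ee_2$ of $\z_p^2$ such that $p^a\ee_1,p^b\ee_2$ is a basis of $Y$, with $0\le a\le b\le n$. Put $\varrho=\min(a,n-b)$. Let $U'$ be the lattice of symmetric forms $Z$ on $\Q_p^2$ with $Z(Y,Y)\subset q\z_p$.

\begin{lem}\label{orb}
The $U$-orbits with a given $Y$ all have stabilizer $U\cap U'$. They correspond to the classes modulo $U+U'$ of the forms
\[
Z=\begin{pmatrix}p^{-a}z_1&p^{-a}z\\p^{-a}z&p^{-b}z_2\end{pmatrix},\qquad z_1\in\z/p^{a'},\quad z_2\in\z/p^{b'},\quad z\in\z/p^\varrho,
\]
where $z_1,z_2$ are units if $a<b$, and $z_1z_2-z^2$ is a unit if $a=b$. An orbit is stable under $\mm(g^{-t})$ if and only if $gY=Y$ and $g^tZg-Z\in U+U'$.
\end{lem}
\begin{proof}
Since $L=L^\perp$, the rule $Z(y,y')=x^ty'$ for $(x,y)\in L$ defines a symmetric form on $Y/q\z_p^2$ with values in $\z/q$, and this form determines $L$. Lift it to a form with $Z(Y,\z_p^2)\subset\z_p$. The lift is unique modulo $U'$, and $\nn(S)$ acts by $Z\mapsto Z+S$.

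Conversely, such a form defines an isotropic submodule of order $q^2$. It is generated by
\[
(z_1,z;p^a,0),\quad(p^{b-a}z,z_2;0,p^b),\quad(p^{n-a},0;0,0),\quad(0,p^{n-b};0,0).
\]
It is a free summand exactly when these vectors span a plane modulo $p$. This is the stated condition, where the element of the zero ring counts as a unit. The last assertion follows because the construction is natural.
\end{proof}

\subsection{The functions $A$ and $C$}
There are $p^{b-a}(1+1/p)$ lattices $Y$ with given $a<b$. By Lemma~\ref{orb},
\[
A=\sum_a\phi_ap^{2a'}+(1+1/p)\sum_{a<b}\phi_a\phi_b\,p^{\min(b,n-a)} .
\]
The second sum is symmetric under $(a,b)\mapsto(n-b,n-a)$, and $\phi_0+\dots+\phi_s=p^s$ for $s\le m$. The first sum, together with the pairs having $b\le m$ or $a\ge n-m$, adds up to $p^{2m}c$. The other pairs give $\psi\cdot\big(1+(1-p^{-2})\sum_{s=1}^{m'}p^s\big)$. This is the value of $A$ in Table~\ref{tab:main}.

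For $C$ we integrate over the Lagrangians in $\z_p^4$, giving mass $1$ to each class modulo $q$. Put $x=1/p$. Apply Lemma~\ref{orb} modulo a high power of $p$. It shows that the Lagrangians whose projection is a given lattice $Y$, of content $p^s$, have mass
\[
q^3(1-x)^{[s>0]+[Y\ne p^s\z_p^2]}\,p^s\,(\z_p^2:Y)^{-2}.
\]
For this computation only, let $Y$ have the basis $(p^a,y),(0,p^b)$ in the standard coordinates, with $a,b\ge0$ and $\mathrm{ord}_py\le b$. Then $s=\min(a,\mathrm{ord}_py)$. Summing over $y$, the mass of the set with given $(a,s,b)$ is
\[
q^3\mu_s(1-x)^{[b>s]}x^{2a+b},\qquad \mu_s=(1-x)^{[s>0]+[s<a]}\qquad(0\le s\le\min(a,b)).
\]
The element $\nn\smat t{t'}{t'}0$ fixes $L$ modulo $q$ if and only if $tp^{2a}+2t'p^ay\equiv t'p^{a+b}\equiv0$. Hence
\[
w=p^{(n-2a)_+},\qquad w'=p^{\max(\sigma,\,n-a-b)},\qquad\sigma=(\min(a,n-a)-s-\mathrm{ord}_p2)_+ .
\]
The sum over $b$ telescopes:
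\[
\sum_{b\ge s}(1-x)^{[b>s]}x^bw'^{-2}=(1+x)x^{2\sigma+\max(s,\,n-a-\sigma)}=(1+x)x^{\sigma+\max(s,\,n-a)} .
\]
Therefore
\[
C=(1+x)q^3\sum_{a\ge0}x^{\max(n,2a)}\sum_{s=0}^a\mu_sx^{\sigma+\max(s,\,n-a)}.
\]
The term $a=0$ gives $\psi$, and so do all the terms with $a\ge n$ together. For $0<a<n$ the inner sum is $x^{n-a}(1-x)\vartheta$, where $\vartheta=1+x$ for odd $p$ and $\vartheta=2$ for $p=2$. The corresponding term is $\psi\phi_a\vartheta$. Thus $C=\psi\cdot(2+\vartheta(c-2))$, as claimed.

\subsection{The functions $T_3$ and $T_4$}
Let $g$ have order $d\in\{3,4\}$. A stable lattice $Y$ is an ideal of $\z_p[g]$. Suppose first that $p\nmid d$. For $a=b$ the invariant classes are the $\phi_a$ unit multiples of the norm form. The case $a<b$ occurs only if $p$ splits. Then $g$ multiplies $z_1$ and $z_2$ by $\zeta_d^{\pm2}$, which forces $(a,b)=(0,n)$. This gives two more orbits. So $T_d=c+\nu_d$.

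Let $p\mid d$, so that $b-a\le1$. Take $\ee_1=(g-1)\ee_2$; then $(g-1)\ee_1=-p(\ee_1+\ee_2)$. The entries of $H=g^tZg-Z$ are
\[
H_{22}=Z_{11}+2Z_{12},\qquad H_{12}=Z_{11}-pZ_{22}-pH_{22},\qquad H_{11}=-p(H_{12}+H_{22}).
\]
The cases $a=b\in\{0,n\}$ give one orbit each. If $0<a=b<n$, the condition for stability is $z_1=-2z=pz_2$. There are $2\phi_a$ non-degenerate solutions for $p=2$, and none for $p=3$.

If $b=a+1$, the condition is
\[
z_1\equiv z_2\bmod p^\varrho,\qquad p(z_1+2z)\equiv0\bmod p^{\max(a',b')}.
\]
Here $\{a',b'\}=\{\varrho,\varrho+1\}$, unless $n=2a+1$, in which case $a'=b'=\varrho$. For $n=1$ there is one solution, so $T_d=3$.

Let $n\ge2$. For $p=3$ there are $\varphi(3^{\varrho+1})$ solutions for each $a$. Summing gives $T_3=3^m+3^{m'+1}$. For $p=2$ there is one solution for each of $a=0$ and $a=n-1$. There are two for $(n,a)=(3,1)$, and none otherwise. So $T_4=2c+2[n=3]$.

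\subsection{The functions $E$ and $E'$}
Let $r$ be $r_1$ or $r_2$. Call a stable orbit \textit{centred} if one of its points is fixed by some $\mm(r)\nn(S_0)$ with $\pr(S_0)=0$. Let $\Lambda$ be the image under $\pr$ of the stabilizer of such an orbit. Each point of the orbit is fixed by $\mm(r)\nn(S)$ for $S$ in one coset of the stabilizer, and $\pr$ maps this coset onto $\Lambda$. Hence a centred orbit in $\mc X_N$ contributes
\begin{equation}\label{Eprime}
1\ \text{ to }E,\qquad 2\av{\ct(s/4)\ct(t/4)}_{(s,t)\in\Lambda}\ \text{ to }E'.
\end{equation}
We shall see that all stable orbits are centred. By the Chinese remainder theorem, this can be checked at each prime.

For odd $p$ a stable orbit has odd cardinality, so it contains a fixed point of $\mm(r)$, which is a pair of lines. The stable orbits correspond to the $c^2$ pairs of cusps of $\Gamma_0(q)$. We have $\Lambda\otimes\z_p=w_1\z_p\times w_2\z_p$, where $w_1,w_2$ are the two widths.

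Now let $p=2$. An $r$-stable lattice is either \textit{split}, with a basis $2^uv_+,2^{u'}v_-$, or \textit{non-split}, and is then obtained from such a lattice by adjoining half the sum of this basis. The lattice $\z_2^2$ is split for $r_1$ and non-split for $r_2$. For $u\le u'$ the invariants of $Y$ are as follows.
\begin{equation}\label{types}
\begin{array}{c|cc}
(a,b)&Y\text{ split}&Y\text{ non-split}\\ \hline
r_1&(u,u')&(u-1,u')\\
r_2&(u,u'+1)&(u,u)\text{ if }u=u',\ \ (u-1,u'+1)\text{ if }u<u'
\end{array}
\end{equation}
For $u<u'$, interchanging $v_+$ and $v_-$ gives a second lattice with the same invariants.

\begin{lem}\label{refl}
Let $p=2$. Every stable orbit is centred, and $\pr(U\cap U')=\pr(U)\cap\pr(U')$. The number of stable orbits with a given stable $Y$ is $\phi_a\phi_b$ if $\varrho=0$. If $\varrho\ge1$, it is $2\phi_a\phi_b$ when $Y$ and $\z_2^2$ are both split or both non-split, and $0$ otherwise. The only exception is $r=r_1$, $a=b$, $\varrho=1$, where it is $4$.
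\end{lem}
\begin{proof}
Write $r=\smat\varepsilon gh{-\varepsilon}$ in the basis $\ee_1,\ee_2$. Then $\varepsilon^2+gh=1$ and $h=2^{b-a}h'$ with $h'\in\z_2$. One computes
\[
r^tZr-Z=\kappa H,\qquad H=\smat h{-\varepsilon}{-\varepsilon}{-g},\qquad\kappa=2^{-a}(2\varepsilon z-gz_1+h'z_2).
\]
The matrix $H$ is primitive and spans the kernel of $\pr$. If $a<b$, then $\varepsilon$ is a unit. It follows that a multiple $tH$ lies in $U+U'$ if and only if $\mathrm{ord}_2t\ge\min(0,n-a-b)$, and that it then lies in $U$ or in $U'$. This proves the first two assertions. It also shows that an orbit is stable if and only if
\[
2\varepsilon z\equiv gz_1-h'z_2\bmod2^\varrho .
\]
There is no condition if $\varrho=0$, so let $\varrho\ge1$.

Suppose that $a<b$. Then $z_1,z_2$ are odd, so there are two values of $z$ if $g\equiv h'\bmod2$, and none otherwise. Moreover $\z_2^2$ is split exactly when $g$ is even, and $Y$ is split exactly when $h'$ is even.

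Suppose that $a=b$. In the standard basis the condition is $2z=0$ for $r_1$, and $z_1=z_2$ for $r_2$. Counting the non-degenerate solutions finishes the proof.
\end{proof}

By \eqref{types} and Lemma~\ref{refl}, the number of stable orbits with given $(a,b)$, for $r_1$ and $r_2$ together, is $\phi_a\phi_b$ times the following number.
\[
\begin{array}{c|cccc}
b-a&0&1&2&\ge3\\ \hline
\varrho=0&2&4&6&8\\
\varrho\ge1&4+2[\varrho=1]&4&4&8
\end{array}
\]
The total is $8,24,48$ for $n=1,2,3$, and $48=3c(8)^2$. For $n\ge4$, putting $\phi_a=0$ for $a>n$, it is
\[
4c^2+8-4\sum_a\phi_a(\phi_{a+1}+\phi_{a+2})=4c^2+8-4(2+c^2/4)=3c^2 .
\]
This gives $E$.

We turn to $E'$. Let $\Lambda_0=\{(s,t)\in\z_2^2:s\equiv t\bmod4\}$. The lattice $\pr(U)$ is $\z_2^2$ for $r_1$ and $\Lambda_0$ for $r_2$. Likewise $\pr(U')$ is $\mathrm{diag}(2^{n-2u},2^{n-2u'})$ applied to $\z_2^2$ or to $\Lambda_0$, according as $Y$ is split or not.

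Suppose that the intersection of these two lattices is stable under $s\mapsto-s$. Then so is $\Lambda$, and the mean in \eqref{Eprime} is zero.

Otherwise the intersection contains a vector $(s,t)$ such that $(-s,t)$ lies outside one of the two lattices. That lattice is a rescaling of $\Lambda_0$, and it is generated by $(s,t)$ and $(4s,0)$. Both of these vectors lie in the other lattice. So this case occurs exactly when one of the two lattices is a rescaling of $\Lambda_0$ and is contained in the other. By \eqref{types}, there are the following possibilities.
\begin{enumerate}
\item[(i)] $r=r_1$, $Y$ is non-split and $2b\le n$; or $r=r_2$, $Y$ is split and $2a\ge n$.
\item[(ii)] $r=r_2$, $Y$ is non-split and $a=b$.
\item[(iii)] $r=r_2$, $Y$ is non-split, $a<b$, and either $2b\le n$ or $2a\ge n$.
\end{enumerate}
There is one such orbit for $n=0$, and there are two for $n=1$. For $n\ge2$, Lemma~\ref{refl} shows that the three cases give
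\[
2(2^{m+1}-3)+\Big(2\sum_{a=0}^n\phi_a^2-2\Big)+4\sum_{b=2}^m2^{b-1}(2^{b-2}-1)
\]
orbits. This equals $q$ for odd $n$, and $\psi$ for even $n$.

Combine such an orbit with a pair of cusps, of widths $w_1,w_2$, for the odd part of $N$. Up to scaling the two coordinates, $\Lambda=\{(s,t)\in\z^2:w_1s\equiv w_2t\bmod4\}$. By \eqref{dist}, its contribution to $E'$ is
\[
\frac12\sum_{l=1}^3\cot\frac{\pi lw_1}4\cot\frac{\pi lw_2}4=\Big(\frac{-4}{w_1w_2}\Big).
\]
Hence the factor of $E'$ at an odd $q$ is $\big(\sum_a\phi_a(\frac{-4}p)^{(n-2a)_+}\big)^2$. This is $c^2$ if $q\equiv1\bmod4$, and $(p^m-p^m)^2=0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{van}, Proposition~\ref{strat}, Section~\ref{sec:int} and Proposition~\ref{bdry}, the dimension is $\mc I+\mc K+\mc S$, with coefficients defined in terms of $\chi$. The numbers $E'$ and $\kappa_\zeta$ were computed above for all $N$. Every other coefficient is either multiplicative in $N$, or a combination of two multiplicative functions which agree at all odd prime powers. So it is the product of the local factors found in Sections~\ref{sec:fix} and \ref{sec:orb}, and these are the entries of Table~\ref{tab:main}.
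\end{proof}

\section{Appendix: numerical values}\label{app}
Theorem~\ref{main} gives the following values of $\dim S_{k,0}(N)$.
\[
\begin{array}{c|rrrrr}
N\backslash k&4&5&6&7&8\\ \hline
4&0&0&3&0&9\\
8&2&0&19&2&56\\
9&4&0&21&4&60\\
16&16&9&118&61&348\\
25&44&40&267&230&782\\
27&76&68&418&356&1188
\end{array}
\]
The first row agrees with the known values (see \cite{RSY}). The theorem also gives $\dim S_{4,0}(N)=0,0,1,3$ for $N=1,2,3,7$, in agreement with \cite{Ig64} and \cite{PY}. These comparisons are not used in the proofs.

\end{document}
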